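\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\sr}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fs}{\mathrm{fs}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\ori}{or}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
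\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Cyclic Cocycles on Twisted Convolution Algebras\\ of Lie Groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
E.~Angel constructed a morphism from a twisted simplicial de Rham complex to the periodic cyclic complex of a convolution algebra twisted by a gerbe over a discrete translation groupoid. We construct such a morphism for every gerbe over every Hausdorff Lie groupoid, which need be neither \'etale nor proper. We prove that it is a quasi-isomorphism onto the complex of cyclic cochains of finite transversal order supported on the units. The same holds with the units replaced by the loops of any given finite order or, for a Lie group action, by a closed elliptic conjugacy class. This computes the corresponding Hochschild, cyclic and periodic cyclic cohomology. When there is a suitable finite-dimensional proper space, the periodic theory is identified with its twisted equivariant homology.
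\end{abstract}

\section{Introduction}

For a discrete group $\Gamma$ acting on a manifold $M$, A.~Connes \cite[III.2]{Co} defined a map $\Phi$ which turns equivariant cohomology classes of $M$ into cyclic cocycles on $C_c^\infty(M\rtimes\Gamma)$. The work of J.-L.~Brylinski and V.~Nistor \cite{BN} and of M.~Crainic \cite{Cr} on \'etale groupoids explains which cocycles arise in this way. They are the ones localized at the units, and further cocycles are localized at the other loops of the groupoid.

This paper concerns the corresponding question for an arbitrary Hausdorff Lie groupoid $\G\rightrightarrows M$ carrying a gerbe, that is, a line bundle $L\to\G$ with an associative product $L_g\otimes L_h\cong L_{gh}$. The twisted convolution algebra $\A=C_c^\infty(\G,L)$ consists of compactly supported $L$-valued densities along the range fibres, with the product
\[
(a*b)(g)=\int_{\rr(h)=\rr(g)}a(h)\,b(h^{-1}g).
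\]

Twisted algebras were studied by V.~Mathai and D.~Stevenson \cite{MS} over manifolds, and by J.-L.~Tu and P.~Xu over orbifolds \cite{TX1} and for actions of compact Lie groups \cite{TX2}. All of these groupoids are proper. E.~Angel \cite{An1,An2} removed properness for $\G=M\rtimes\Gamma$ with $\Gamma$ discrete. He built a simplicial Dixmier--Douady form $\Theta$ and a morphism from a $\Theta$-twisted complex of simplicial forms to the periodic cyclic complex of $\A$. His theorem asserts the existence of the morphism and does not determine its effect on cohomology.

For groupoids which are not \'etale, the earlier work is mostly untwisted. J.~Block and E.~Getzler \cite{BG} treated compact group actions. Nistor \cite{Ni} compared crossed products by an algebraic group and by its maximal compact subgroup, locally on the space of conjugacy classes, and A.~Gastaldi \cite{Ga} has recently obtained a global comparison after stabilization. For general Lie groupoids, M.~Pflaum, H.~Posthuma and X.~Tang \cite{PPT} produced cyclic cocycles from differentiable groupoid cocycles, and D.~Perrot \cite{Pe} produced classes localized at invariant submanifolds of loops. These two constructions supply classes but do not compute the groups in which they lie.

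Our main result is such a computation. Let $O\subset\G$ be an \emph{elliptic sector} (Definition \ref{def:sector}). In every Lie groupoid the units form an elliptic sector, and so do the loops $g$ with $g^\ell=1$, for each $\ell$. For a Lie group action, so do the loops over a closed conjugacy class which meets a compact subgroup. Let $\overline C{}^\bullet_O(\A)$ be the complex of continuous cochains which depend only on a finite jet of $a_0\otimes\cdots\otimes a_n$ along the set where $g_0\cdots g_n\in O$. In Theorem \ref{thm:main} we give an explicit $\C[u]$-linear \emph{quasi-isomorphism}
\[
\Phi:\bigl(\T_\Theta,\ \delta+d-u^{-1}\Theta\wedge\cdot\bigr)\longrightarrow\bigl(\overline C{}^\bullet_O(\A)[u],\ b+uB\bigr),
\]
where $\T_\Theta$ is a twisted simplicial complex of differential forms attached to $O\rtimes\G$. The coefficients on the two sides may be taken both smooth or both distributional. No condition is imposed on $\G$ or on $L$. We know of no published computation in this generality, even when $L$ is trivial.

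The source of $\Phi$ cannot be the complex of forms on the nerve once the range fibres have positive dimension. For the circle group, the traces $a\mapsto a^{(j)}(1)$ correspond to the homology of the classifying space, whereas for a discrete group one finds the cohomology. We therefore use a bisimplicial manifold $W_{p,q}$, equal to $\G_{(p+q+1)}$ for the unit sector. Forms are pulled back in the direction $p$ and integrated along the fibres in the direction $q$.

As in \cite{An1,Go,MS}, the morphism comes from the character formula of Jaffe, Lesniewski and Osterwalder \cite{JLO}, and as in \cite{An1} the connections are interpolated over simplices by the method of J.~Dupont \cite{Du}. The algebra $\A$ acts by smoothing operators along noncompact fibres, so these operators have no trace. We add to the connection an odd auxiliary form $\eps$ of compact support, multiplied by a parameter $\rho$, and integrate the character over $\rho\in[0,\infty)$. The Taylor coefficients in $\eps$ of the result are the components of $\Phi$. This is a curved family version of the pairing of smoothing operators with Alexander--Spanier cochains and coarse cochains, due to Connes and H.~Moscovici \cite{CM} and to J.~Roe \cite{Ro}.

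For the unit sector of an \'etale groupoid, $\T_\Theta$ is quasi-isomorphic to Angel's complex (Corollary \ref{cor:angel}). If there is a proper $\G$-manifold $X$ which fibres over $O$ with contractible fibres, the periodic theory is the twisted equivariant homology of $X$ (Corollary \ref{cor:proper}). We do not treat loops which are not elliptic, and we do not compute the cohomology of all continuous cochains. The map from $HP^*_O(\A)$ to $HP^*(\A)$ is in general neither injective nor surjective (Example \ref{ex:limits}).

Section 2 fixes conventions and introduces elliptic sectors. The twisted simplicial complex is defined and studied in Section 3, and the form $\Theta$ is constructed in Section 4. Section 5 constructs $\Phi$ and proves the main theorem and its corollaries.

\section{Preliminaries}

\subsection{Generalized sections}

Manifolds are Hausdorff and second countable. Their components may have different, but bounded, dimensions. Vector bundles are complexified, and $|Y|$ and $\ori(Y)$ are the density and orientation bundles of $Y$. Shifts, tensor products and transposes carry the Koszul signs. The variable $u$ has degree $2$.

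Let $W\to Y$ be a submersion. A generalized section of a vector bundle on $W$ is \emph{fibrewise smooth} if its wave front set consists of covectors pulled back from $Y$. We use the following facts from \cite[\S8.2]{Hor}. Fibrewise smooth sections may be differentiated, pulled back along any smooth map of submersions over $Y$, and pushed forward, when the support is proper, along a submersion over $Y$ or along the base change of a submersion of bases. The results are fibrewise smooth. These operations are sequentially continuous and smooth sections are sequentially dense, so identities between them may be checked on smooth sections.

Every complex below has a distributional version and a smooth version. We write out the first. The same proofs apply to the second, with smooth sections in place of generalized ones.

\subsection{Simplicial notions}\label{sec:simp}

Let $A_q$ be the algebra of polynomial forms on $\Delta^q$, with barycentric coordinates $t_0,\dots,t_q$. A \emph{compatible form} on a simplicial manifold $Y_\bullet$ is a sequence $\omega_{(q)}\in\Omega(Y_q)\otimes A_q$ such that $\omega_{(q)}|_{t_i=0}=\partial_i^*\omega_{(q-1)}$.

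Dually, let $\K_q$ be complexes with face maps $\partial_i:\K_q\to\K_{q-1}$. Regard $\alpha\in A_q$ as a current on $\Delta^q$ of degree $|\alpha|-q$. Its differential as a current has an interior term $\pm d\alpha$ and a term $\pm\alpha|_{t_i=0}$ on each face. Moving the $i$-th face term to level $q-1$ by means of $\partial_i$ makes
\[
\|\K\|=\bigoplus_{q\ge0}\K_q\otimes A_q[q]
\]
a complex, whose differential we call $d$. By the Poincar\'e lemma it has the same cohomology as the subcomplex $\bigoplus_q\K_q\otimes 1$, which is the usual total complex. If $\K^n_q$ also has cofaces in $n$, with alternating sum $\delta$, we put
\[
\Tot\K=\prod_{n\ge0}\|\K^n\|[-n],
\]
with differential $\delta+d$. The product is taken in each degree.

Recall that a filtered map which is a quasi-isomorphism on the graded pieces is a quasi-isomorphism, if the filtration is increasing, bounded below and exhaustive, or if it decreases from the whole complex and is complete \cite[\S5.5]{We}. Thus a map which is a quasi-isomorphism on $\|\K^n\|$ for each $n$ is one on $\Tot\K$. A quasi-isomorphism for each $q$ would not suffice. In the direction $n$ we will therefore always use homotopies which commute with the maps $\partial_i$.

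One such homotopy is standard. For a functor from nonempty finite sets to vector spaces, the alternating cochains form a natural deformation retract of all cochains. The homotopy is a universal combination of the operations which repeat, omit and permute indices.

\subsection{Gerbes and elliptic sectors}

Let $\G\rightrightarrows M$ be a Lie groupoid with range and source maps $\rr,\sr$, so that $gh$ is defined when $\sr(g)=\rr(h)$. A \emph{gerbe} on $\G$ is a complex line bundle $L\to\G$ with smooth associative isomorphisms $\mu:L_g\otimes L_h\to L_{gh}$. Let $\D$ be the bundle of densities along the fibres of $\rr$. We fix a smooth section $\mathfrak m$ of $\D$ which has integral $1$ on each fibre and on whose support $\rr$ is proper.

Let $P$ be a free and proper right $\G$-manifold whose anchor $P\to M$ is a surjective submersion. For $x,y$ in the same orbit, define $g(x,y)\in\G$ by $y=x\,g(x,y)$. Let $\sT$ be a compact Lie group, topologically generated by an element $\sigma$, which acts on $P$ preserving the anchor and commuting with $\G$. The fixed set $(P/\G)^\sigma$ is a closed submanifold of $P/\G$. Let $Q\subset P$ be its preimage. The map
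\[
\gamma:Q\to\G,\qquad \gamma(x)=g(x,\sigma x),
\]
takes values in the loops and satisfies $\gamma(xg)=g^{-1}\gamma(x)g$.

\begin{defn}\label{def:sector}
An \emph{elliptic sector} is a closed submanifold $O\subset\G$, together with data $(P,\sT,\sigma)$ as above for which $\gamma$ is a submersion onto $O$.
\end{defn}

Since $g(x,\sigma^jx)=\gamma(x)^j$, the loop $g(x,\tau x)$ is a smooth function of $(\tau,\gamma(x))\in\sT\times O$. In particular each element of $O$ lies in a compact subgroup of its isotropy group.

\begin{ex}\label{ex:sectors}
(1) The units $O=M$ form an elliptic sector, with $P=\G$ anchored by $\sr$, and $\sigma=1$.

(2) The set $O_\ell$ of loops with $g^\ell=1$ is an elliptic sector. Take the $\ell$-fold fibre product $P=\G\times_M\cdots\times_M\G$ over $\sr$, and let $\sigma$ be the cyclic shift. Then $Q$ consists of the tuples $(h,hg,\dots,hg^{\ell-1})$ with $g\in O_\ell$. The map sending such a tuple to $(h,g)\in\G_{(2)}$ is an embedding, because the tuple is recovered by multiplication. Its image is the preimage of $O_\ell$ under the second projection $\G_{(2)}\to\G$, which is a surjective submersion. Hence $O_\ell$ is a closed submanifold and $\gamma$ is a submersion onto it.

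(3) Let $\G=M\rtimes G$ for a Lie group $G$. Suppose that $k\in G$ lies in a compact subgroup and has a closed conjugacy class. Take $P=M\times G$ with anchor $(x,g)\mapsto xg$, and $\sigma(x,g)=(xk^{-1},kg)$. Then $Q=M^k\times G$, and
\[
O_{[k]}=\{(x,g):xg=x,\ g\text{ is conjugate to }k\}\cong M^k\times_{G_k}G
\]
is an elliptic sector. Here $G_k$ is the centralizer of $k$.
\end{ex}

\section{Twisted cohomology}

\subsection{The bisimplicial manifold of a sector}

Fix an elliptic sector. Let $P_q$ be the $(q+1)$-fold fibre product of $P$ over $M$, with the diagonal actions, and put
\[
Z_q=P_q/\G,\qquad Y_q=Z_q^\sigma .
\]
The preimage $Q_q\subset P_q$ of $Y_q$ is the $(q+1)$-fold fibre product of $Q$ over $O$. Thus $Y_\bullet$ is the nerve of a groupoid Morita equivalent to $O\rtimes\G$. In Example \ref{ex:sectors}(1) it is the nerve of $\G$. The vertical tangent bundle $V$ of $Q_q\to Y_q$ is the pullback of the Lie algebroid of $\G$.

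Let $N_n\subset\G^{n+1}$ be the closed submanifold of composable tuples with $g_0\cdots g_n\in O$. The coordinates $(g_1\cdots g_ng_0;g_1,\dots,g_n)$ identify $N_\bullet$ with the nerve of $O\rtimes\G$. Let $W_{n,q}$ be the manifold of tuples $(x_0,\dots,x_n)$ lying in one fibre of $Q_q\to Y_q$, and define
\[
\lambda:W_{n,q}\to N_n,\qquad\lambda(x)=\bigl(g(\sigma^{-1}x_n,x_0),g(x_0,x_1),\dots,g(x_{n-1},x_n)\bigr).
\]
Here $g_1\cdots g_ng_0=\gamma(x_0)$, so
\begin{equation}\label{eq:cart}
W_{n,q}=Q_q\times_ON_n .
\end{equation}
In particular $W_{n,\bullet}$ is the \v Cech nerve of the surjective submersion $W_{n,0}\to N_n$.

A generalized section on $W_{n,q}$ is \emph{admissible} if $\lambda$ is proper on its support. Admissible densities can be pushed forward along the face maps $\partial_i:W_{n,q}\to W_{n,q-1}$ and along $\lambda$. By \eqref{eq:cart}, admissibility is preserved by pullback along the maps which repeat, omit or permute the $x_i$, and these pullbacks commute with the push-forwards $\partial_i$. Fibrewise smoothness on $W_{n,q}$ will refer to the projection to $Y_q$.

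\begin{lem}\label{lem:cech}
Fix $n$ and $w$. Let $\nu,\E$ be vector bundles on $N_n$, and let $\nu_0\to\lambda^*\nu$ be a surjection of vector bundles on $W_{n,0}$. Let $\nu_q$ be the bundle on $W_{n,q}$ obtained as the $(q+1)$-fold fibre product of $\nu_0$ over $\nu$. Let $\K_q$ be the space of admissible sections of $\Sym^w\nu_q\otimes\lambda^*\E\otimes|W_{n,q}|$, and $\K_{-1}$ the space of generalized sections of $\Sym^w\nu\otimes\E\otimes|N_n|$. Then $\lambda_*\otimes\int_{\Delta^q}:\|\K\|\to\K_{-1}$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
It is a chain map by Stokes' theorem, and on $\bigoplus\K_q\otimes1$ it is the augmentation. Choose a splitting of $\nu_0\to\lambda^*\nu$, and a smooth family of densities of integral $1$ on the fibres of $W_{n,0}\to N_n$ with support proper over $N_n$. Define $\K_q\to\K_{q+1}$, for $q\ge-1$, by adding a new first point of $W_{n,0}$, multiplying by the chosen density at that point, and using the splitting to supply the new component of $\nu_{q+1}$. This is an extra degeneracy, so the augmented complex is exact.
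\end{proof}

The next lemma concerns the other direction. Suppose that for each $q$ we have a cosimplicial vector bundle $U_q^\bullet$ on $Y_q$, with maps $U_q\to\partial_i^*U_{q-1}$ satisfying the face identities. Let $\B=\bigoplus_{i\ge0}\B^i$ be a graded vector bundle on $M$ with $\B^0=\C$, pulled back to $Q_q$. Denote by $\K^n_q(\B,U)$ the space of admissible sections over $W_{n,q}$ of
\[
\B_{x_0}\otimes\cdots\otimes\B_{x_n}\otimes U^n_q\otimes|Y_q|,
\]
and by $\K_\fs$ the fibrewise smooth part. The coface $d^i$ pulls back along the map omitting $x_i$, inserts $1\in\B_{x_i}$, and applies the $i$-th coface of $U$. Let $\Av$ denote averaging over the action of $\sT^{n+1}$ on $W_{n,q}$.

\begin{lem}\label{lem:smooth}
\begin{enumerate}
\item The part of $\Tot\K(\B,U)$, or of $\Tot\K_\fs(\B,U)$, of any given positive total degree in $\B$ is contractible.
\item The inclusion $\Tot\K_\fs(\C,U)\subset\Tot\K(\C,U)$ is a homotopy equivalence.
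\item $\Av$ is homotopic to the identity on $\Tot\K_\fs(\C,U)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\mathfrak m_x(z)=\mathfrak m(g(x,z))$, a density of integral $1$ on the fibre through $x$. Let $s^j$ be the codegeneracies of $U$. Define
\begin{align*}
(S\varphi)(x_0,\dots,x_n)&=\int\varphi(z_0,\dots,z_n)\,\mathfrak m_{x_0}(z_0)\cdots\mathfrak m_{x_n}(z_n),\\
(S_j\varphi)(x_0,\dots,x_n)&=s^j\int\varphi(z_0,\dots,z_j,x_j,\dots,x_n)\,\mathfrak m_{x_0}(z_0)\cdots\mathfrak m_{x_j}(z_j).
\end{align*}
In these formulas each factor $\B_{z_i}$ is projected to $\B^0$, and $1$ is inserted at each $x_i$ which is not an argument of $\varphi$. One reads off
\[
S_0d^0=\id,\qquad S_nd^{n+1}=S,\qquad S_jd^j=S_{j-1}d^j,
\]
together with $S_jd^i=d^iS_{j-1}$ for $i<j$ and $S_jd^i=d^{i-1}S_j$ for $i>j+1$. So $\sum(-1)^jS_j$ is a homotopy between $\id$ and $S$.

These operators involve no restriction to a diagonal, so they are defined on all generalized sections. They preserve fibrewise smoothness and the degree in $\B$. They preserve admissibility, because $\lambda(z_0,\dots,z_j,x_j,\dots,x_n)$ stays in a compact set when $\lambda(x)$ does. They commute with the $\partial_i$, because $\mathfrak m_x(z)$ depends only on $g(x,z)$. Since $S$ vanishes in positive degree in $\B$ and has fibrewise smooth values, (1) and (2) follow.

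For (3), replace $\mathfrak m_x$ by the image of Haar measure under $\tau\mapsto\tau x$. The formulas still make sense on fibrewise smooth sections, and $S$ becomes $\Av$. The other properties persist because $g(x,\tau x)$ is a smooth function of $(\tau,\gamma(x))$.
\end{proof}

\subsection{Twisted simplicial complex}

Put $\Omega_q=\Omega(Y_q)\otimes A_q$. In any $\Omega_q$-algebra, $I$ will denote the ideal generated by $\Omega^1(Y_q)$. Let $\La$ be a flat line bundle on $Y_\bullet$, and let $\Theta$ be a closed compatible $3$-form which lies in $I$. In the notation of \cite{An1} the last condition is $\Theta^{0,3}=0$.

Let $\T^p_q$ be the de Rham complex of admissible, fibrewise smooth generalized forms on $W_{p,q}$ which have values in $\La^*\otimes\ori(Y_q)$ and are alternating in $x_0,\dots,x_p$. A $j$-form is placed in degree $j-\dim Y_q$. The coboundary in $p$ is the alternating sum of pullbacks, and the faces in $q$ are integrations along the fibres. Let $F_w\T^p_q$ consist of the forms annihilated by $I^{w+1}$, that is, of degree at least $\dim Y_q-w$ along $Y_q$. Put $F_w\T=\Tot F_w\T^\bullet_\bullet$. Then $F_{-1}\T=0$, and multiplication by $\Theta$ maps $F_w\T$ to $F_{w-1}\T$.

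\begin{defn}
The \emph{twisted simplicial complex} is the graded $\C[u]$-module
\[
\T_\Theta=\bigoplus_{w\ge0}u^wF_w\T\qquad\text{with differential}\qquad d_\Theta=\delta+d-u^{-1}\Theta\wedge\cdot\,.
\]
\end{defn}

The quotient $\gr_w\T=F_w\T/F_{w-1}\T$ is, up to a shift by $w$, the alternating part of
\[
\Tot\K_\fs(\Lambda V^*,\Lambda^wTY\otimes\La^*),
\]
with the fibrewise de Rham differential added. Here $\Lambda^wTY_q\otimes\La^*$ is a constant cosimplicial bundle.

\begin{lem}\label{lem:source}
Discarding the forms of positive vertical degree defines, up to this shift, a quasi-isomorphism
\[
\pi:\gr_w\T\to\Tot\K_\fs(\C,\Lambda^wTY\otimes\La^*).
\]
\end{lem}

\begin{proof}
By Section \ref{sec:simp} we may drop the alternation condition. Then $\pi$ is onto. Filter its kernel by vertical degree. This decreasing filtration is complete, since the vertical degree is bounded for each $p$. Its graded pieces are contractible by Lemma \ref{lem:smooth}(1).
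\end{proof}

\subsection{Twisted equivariant homology}

Let $X$ be a proper $\G$-manifold with an equivariant map $X\to O$. Put $Q'_q=Q_q\times_OX$ and $Y'_q=Q'_q/\G$. Then $Y'_\bullet$ is a simplicial model of the Borel construction of $X$, and it maps to $Y_\bullet$. For a flat bundle $\E$ on $Y'_\bullet$, let $\K_q$ be the complex of $\E$-valued currents on $Y'_q$ whose support is proper over $X/\G$. We denote by $H^{\G,\Theta}_*(X;\E)$ the $\Z/2$-graded homology of $(\|\K\|,d-\Theta\wedge\cdot)$. If $X/\G$ is compact the currents have compact support, and this is the $\Theta$-twisted homology of the Borel construction.

\begin{prop}\label{prop:proper}
If $X\to O$ is a fibre bundle with contractible fibres of dimension $d_X$, then
\[
H^*(\T_\Theta[u^{-1}])\cong H^{\G,\Theta}_{*+d_X}\bigl(X;\La^*\otimes\ori(X/O)\bigr).
\]
\end{prop}

\begin{proof}
We again drop the alternation condition. Put $N'_p=X\times_ON_p$ and $W'_{p,q}=W_{p,q}\times_{N_p}N'_p$. The latter is the manifold of $(p+1)$-tuples in a fibre of $Q'_q\to Y'_q$. Define $\T'$ as we defined $\T$, using forms on $W'_{p,q}$ with support proper over $N'_p$. Degrees, coefficients, fibrewise smoothness and the filtration $F_w$ still refer to $Y_q$. Define $\T''$ in the same way from forms on $Y'_q$ with support proper over $X/\G$, with no direction $p$. Since the action on $X$ is proper, pullback gives maps
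\[
\T_\Theta\longrightarrow\T'_\Theta\longleftarrow\T''_\Theta .
\]
Filter $\T_\Theta$ by the subcomplexes $\bigoplus_wu^wF_{\min(w,j)}\T$, and the other two complexes likewise. The form $\Theta$ does not appear in the graded pieces. So to show that both maps are quasi-isomorphisms it suffices to do so on $F_w$, or on $\gr_w$, for the differential $\delta+d$.

For the first map fix $p$, and choose a smooth fibrewise contraction of $N'_p\to N_p$ onto a section. It lifts to every $W'_{p,q}$. The associated de Rham homotopy preserves $F_w$ and the conditions on supports and regularity, and it commutes with the $\partial_i$. Hence the first map is a quasi-isomorphism for each $p$, and so on $\Tot$.

For the second map, filter $\gr_w$ by the degree along the fibres of $Y'_q\to Y_q$. This filtration is finite. The proofs of Lemmas \ref{lem:smooth}(1) and \ref{lem:source} apply to $Q'_q\to Y'_q$, and reduce us to vertical degree zero. Since $X$ is proper, it has a cut-off density $\mathfrak c$ \cite{Tu}. Its support is proper over $X/\G$, and its pullback to $Q'_q$ has integral $1$ on every fibre over $Y'_q$. The operator $\varphi\mapsto\int\mathfrak c(z)\varphi(z,x_0,\dots,x_{p-1})$ preserves the support conditions and commutes with the $\partial_i$. It contracts the complex augmented by $\T''$ in degree $p=-1$.

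Finally, in a given degree $\T''_\Theta[u^{-1}]$ consists of those currents of the appropriate parity in $\|\K\|$ which are smooth along the fibres of $Y'_q\to Y_q$. The de Rham complex of $Y'_q$ has a pseudodifferential homotopy from the identity to a smoothing operator. It does not enlarge wave front sets, and it preserves our supports if its kernel lies close enough to the diagonal. So the inclusion into $\|\K\|$ is a quasi-isomorphism for $d$. The spectral sequence of the filtration by the dimension of currents shows that it is one for $d-\Theta$.
\end{proof}

\section{Simplicial Dixmier--Douady form}

\subsection{Connections and curvings}

Let $(L,\mu)$ be a gerbe on $\G$. The line bundle $L(x,y)=L_{g(x,y)}$ on $W_{1,q}$ is a bundle gerbe over $Y_q$. The group $\sT$ acts on it, since $g(\tau x,\tau y)=g(x,y)$. A connection on it is \emph{multiplicative} if the product $L(x,y)\otimes L(y,z)\to L(x,z)$ is parallel.

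\begin{thm}\label{thm:DD}
For each $q$ there are a multiplicative connection $\nabla^L$ over $W_{1,q}\times\Delta^q$, a $2$-form $\beta$ on $Q_q\times\Delta^q$, and a horizontal distribution for $Q_q\times\Delta^q\to Y_q\times\Delta^q$, with the following properties.
\begin{enumerate}
\item They are $\sT$-invariant, polynomial in $t$, and compatible with the face maps.
\item The curvature of $\nabla^L$ is $\beta(x)-\beta(y)$.
\item Along $\Delta^q$ the connection $\nabla^L$ is the ordinary derivative. The slices $\{x\}\times\Delta^q$ are horizontal, and $\beta$ restricts to zero on them.
\end{enumerate}
The form $d\beta$ descends to a closed compatible $3$-form $\Theta\in I$ on $Y_\bullet$. The bundle $L(\sigma^{-1}x,x)=L_{\gamma(x)}$, with the connection $\nabla^L$, descends to a flat line bundle $\La$ on $Y_\bullet$.
\end{thm}

\begin{proof}
We use Murray's lemma \cite{Mu}: for a surjective submersion, the $j$-forms on the base and on the successive fibre powers form an exact complex under $\delta$. For $q=0$ it provides a multiplicative connection and a form $\beta$ satisfying (2). Choose any horizontal distribution, and average all three over $\sT$.

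Pull these data back along the $q+1$ projections $Q_q\to Q$, and call the resulting connections and forms $\nabla_i$ and $\beta_i$. For $q=1$ the difference $\nabla_1-\nabla_0$ is a $\delta$-cocycle. So it equals $\alpha(x)-\alpha(y)$ for an invariant $1$-form $\alpha$ on $Q_1$. Let $\alpha_{ij}$ be the pullback of $\alpha$ along the projection $Q_q\to Q_1$ to the factors $i<j$. Put
\begin{equation}\label{eq:beta}
\nabla^L=\sum_it_i\nabla_i,\qquad\beta=\sum_it_i\beta_i+\sum_{i<j}(t_i\,dt_j-t_j\,dt_i)\wedge\alpha_{ij},
\end{equation}
and take the same convex combination of the horizontal lifts. Properties (1) and (3) are clear. Property (2) follows from
\[
\sum_{i<j}(t_i\,dt_j-t_j\,dt_i)\wedge(\nabla_j-\nabla_i)=\sum_jdt_j\wedge(\nabla_j-\nabla_0).
\]
By (2) we have $d\beta(x)=d\beta(y)$, so $d\beta$ descends. It lies in $I$ by (3).

The descent isomorphism for $\La$ is
\begin{equation}\label{eq:descent}
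L(\sigma^{-1}x,x)\cong L(\sigma^{-1}x,y)\otimes L(y,x)\cong L(\sigma^{-1}y,\sigma^{-1}x)\otimes L(\sigma^{-1}x,y)\cong L(\sigma^{-1}y,y).
\end{equation}
It is parallel, because $\nabla^L$ is multiplicative and invariant. The curvature of the resulting connection is $\beta(\sigma^{-1}x)-\beta(x)=0$. The connection does not depend on $t$, since $\alpha_{ij}(\sigma^{-1}x)-\alpha_{ij}(x)=0$.
\end{proof}

We call $\Theta$ the \emph{simplicial Dixmier--Douady form}. From now on $\T_\Theta$ is formed with this $\Theta$ and this $\La$. For compact group actions the flat bundle $\La$ appears in \cite{TX2}.

\begin{rmk}\label{rmk:angel}
In the unit sector, choose a connection on $L\to\G$ with curvature $\theta$. It induces a multiplicative connection on $L(x,y)=L_{x^{-1}}\otimes L_{y^{-1}}^*$. One can take $\beta(x)=\theta(x^{-1})$ for $q=0$, and take $\alpha$ to be minus the discrepancy of the connection. Then \eqref{eq:beta} gives the $3$-form of \cite[Chapter 4]{An1}, up to sign conventions.
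\end{rmk}

\subsection{Derivations and traces}

A \emph{kernel} is a properly supported smooth section $K(x,y)$ of $L(x,y)\otimes\D_{g(x,y)}$ over $W_{1,q}$, with coefficients in $\Omega_q$. Kernels are composed by integration along the fibres of $Q_q\to Y_q$. Put
\[
(\sigma^*K)(x,y)=K(\sigma x,\sigma y),\qquad\tr K=\int K(\sigma^{-1}x,x),
\]
where the trace is an $\La$-valued form on $Y_q\times\Delta^q$, defined when $K$ has compact support.

A local section $z$ of $Q_q\to Y_q$ gives a line bundle $L(\cdot,z)$ with connection, and kernels act on its sections along the fibres. Let $\nabla_z$ be the covariant derivative of these sections along horizontal lifts. Define
\[
\nabla=[\nabla_z,\cdot\,],\qquad R=\nabla_z^2+z^*\beta .
\]
Replacing $z$ by $z'$ tensors $L(\cdot,z)$ with the line bundle $L(z,z')$ on the base, whose curvature is $z^*\beta-z'^*\beta$. So $\nabla$ and $R$ do not depend on $z$. The $2$-form $R$ has values in first order differential operators along the fibres, and it multiplies kernels on either side.

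\begin{lem}\label{lem:calculus}
\begin{enumerate}
\item $\nabla^2=[R,\cdot\,]$ and $\nabla R=\Theta$. The automorphism $\sigma^*$ commutes with $\nabla$ and fixes $R$.
\item $R\in I$, and $\nabla K\in I$ for every kernel $K$ of degree zero which does not depend on $t$.
\item If $K$ has compact support, then $d\tr K=\tr\nabla K$, and
\[
\tr(KK')=(-1)^{|K||K'|}\tr\bigl((\sigma^*K')K\bigr)
\]
for every kernel or fibrewise differential operator $K'$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the Bianchi identity, the equality $z^*d\beta=\Theta$, and invariance. Part (2) follows from Theorem \ref{thm:DD}(3). The first identity in (3) is differentiation under the integral along horizontal lifts, which $\sigma$ preserves. The second follows from Fubini's theorem and \eqref{eq:descent} when $K'$ is a kernel, and from integration by parts when $K'$ is a differential operator.
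\end{proof}

\section{Cocycles on the twisted convolution algebra}

\subsection{Cochains supported on a sector}

Let $\A=C_c^\infty(\G,L\otimes\D)$ be the twisted convolution algebra. A continuous $n$-cochain on $\A$ is a generalized section on $\G^{n+1}$.

\begin{defn}
Let $F_wC^n_O$ be the space of continuous cochains which vanish on all sections whose $w$-jet along $N_n$ is zero, and let $C^n_O=\bigcup_wF_wC^n_O$. In the smooth version we keep only the cochains obtained by applying a differential operator with smooth coefficients and integrating over $N_n$. Let $\overline C{}^n_O(\A)=C^n_O\oplus C^{n-1}_O$, where $C_O^{-1}=0$ and the second summand records the values at $a_0=1$, the adjoined unit.
\end{defn}

The operators $b$ and $B$ preserve each $F_w$. Indeed, a Hochschild face restricts to the locus where two entries are composable and integrates along the fibres of multiplication, and in this locus the preimage of $N_{n-1}$ is $N_n$. Cyclic permutations preserve $N_n$ because $O$ is invariant. We write $HC^*_O(\A)$ for the cohomology of $(\overline C_O(\A)[u],b+uB)$. Setting $u=0$ gives $HH^*_O(\A)$, and inverting $u$ gives $HP^*_O(\A)$.

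The next lemma is a filtered form of the H-unitality of convolution algebras \cite{CrM}.

\begin{lem}\label{lem:unit}
The projection $(\gr_w\overline C_O,b)\to(\gr_wC_O,b)$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
Its kernel is the bar complex with differential $b'$, so it suffices to contract each $(F_wC_O,b')$. Choose a smooth map $\jmath$ from a neighbourhood of the graph of $\sr$ in $\G\times M$ to $\G$, with $\sr(\jmath(g,x))=x$ and $\jmath(g,\sr(g))=g$. Choose a section $\chi(g,x)$ of $\D_g\otimes\Hom(L_{\jmath(g,x)},L_g)$, supported in this neighbourhood, which equals $\mathfrak m(g)\otimes\id$ on the graph and on whose support $\rr\circ\jmath$ is proper. The map sending $a$ to
\[
(g,h)\longmapsto\chi(g,\rr(h))\,a\bigl(\jmath(g,\rr(h))\,h\bigr)
\]
is a map of right $\A$-modules which splits the multiplication. Applied to the first variable, it contracts $b'$. The substitution that it performs sends $N_{n+1}$ into $N_n$, so its transpose preserves $F_w$.
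\end{proof}

We also need cochains on $E_q=P_q\times_{Z_q}P_q$, which maps to $\G$ by $(x,y)\mapsto g(x,y)$. Embed $W_{n,q}$ in $E_q^{n+1}$ by
\[
(x_0,\dots,x_n)\longmapsto\bigl((\sigma^{-1}x_n,x_0),(x_0,x_1),\dots,(x_{n-1},x_n)\bigr).
\]
Let $F_wC^n_q$ consist of the continuous functionals on compactly supported sections of $(L\otimes\D)^{\boxtimes(n+1)}$ over $E_q^{n+1}$ which depend only on the $w$-jet along $W_{n,q}$ and have admissible support. The cofaces are the transposes of the Hochschild faces for the composition of kernels, the last face being
\begin{equation}\label{eq:lastface}
(K_0,\dots,K_n)\longmapsto\bigl((\sigma^*K_n)K_0,K_1,\dots,K_{n-1}\bigr).
\end{equation}
Pullback of kernels along $E_q\to E_{q-1}$ and $E_q\to\G$ is multiplicative and commutes with $\sigma^*$, which acts trivially on $\A$. Hence push-forward gives face maps in $q$, and together with integration over $\Delta^q$ it gives a chain map
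\begin{equation}\label{eq:aug}
\Tot F_wC^\bullet_\bullet\longrightarrow(F_wC_O,b).
\end{equation}

\subsection{JLO morphism}

For kernels $K_0,\dots,K_n$ of degree zero, where $K_0=1$ is allowed if $n\ge1$, consider
\begin{equation}\label{eq:JLO}
J(K_0,\dots,K_n)=u^{-n}\int_{\Delta^n}\tr\bigl(K_0e^{-s_0R/u}\,\nabla K_1\,e^{-s_1R/u}\cdots\nabla K_n\,e^{-s_nR/u}\bigr)\,ds_1\cdots ds_n .
\end{equation}
Let $J'$ be the same expression with $K_0$ replaced by $u^{-1}\nabla K_0$. The following identity is the one used in \cite{Go,MS,An1}, with a twisted trace.

\begin{lem}\label{lem:JLO}
For any $\nabla$, $R$ and $\tr$ satisfying (1) and (3) of Lemma \ref{lem:calculus},
\[
(d+u^{-1}\Theta)J=J\circ b+uJ',
\]
where the last face in $b$ is \eqref{eq:lastface}. On $\sigma^*$-invariant kernels, $J'=J\circ B$.
\end{lem}

\begin{proof}
Apply $\nabla$ under the trace. The term with $\nabla K_0$ is $uJ'$. Since $\nabla R=\Theta$ is central and $\sum s_i=1$, the exponentials contribute $-u^{-1}\Theta J$. The remaining terms have $(-1)^{i-1}[R,K_i]$ in place of $\nabla K_i$.

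By the Leibniz rule and the trace property, $J\circ b$ is the sum over $1\le i\le n$ of the terms in which $(-1)^{i-1}[K_i,e^{-sR/u}]$ stands between the entries $i-1$ and $i+1$. The formula
\[
[K,e^{-sR/u}]=u^{-1}\int_0^se^{-s'R/u}[R,K]e^{-(s-s')R/u}\,ds'
\]
identifies them with the remaining terms above.

For invariant kernels, the $i$-th summand $(-1)^{ni}J(1,K_i,\dots,K_{i-1})$ of $J\circ B$ can be rotated under the trace. Two exponentials merge, and the result is $J'$ with a factor $s_{i-1}$ inserted, where $s_{-1}=s_n$. These factors sum to $1$.
\end{proof}

Elements of $\A$ give invariant kernels $a(g(x,y))$, but their supports are not compact. We now modify \eqref{eq:JLO} so that it applies to them. Let $\mathcal F_q=\Omega(Q_q)\otimes A_q$. For $f\in\mathcal F_q$, let $h(f)$ be the restriction to horizontal vectors of the $\sT$-average of $f$, regarded as a multiplication operator. Put
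\[
h'(f)=\nabla h(f)-h(df).
\]
Both $h$ and $h'$ are $\Omega_q$-linear and have $\sigma^*$-invariant values, and $h(1)=1$. Moreover $h'(f)\in I$. Indeed, by Theorem \ref{thm:DD}(3), modulo $I$ the map $h$ is the restriction of the average to the slices $\{x\}\times\Delta^q$, and $\nabla$ is $d$ along them.

Let $\eps=\sum\eps_if_i$, where the $f_i\in\mathcal F_q$ have compact support and the $\eps_i$ are graded commuting variables of degree $-1-|f_i|$. Let $\rho$ be the coordinate on $[0,\infty)$. Write $J(\eps)$ for the expression \eqref{eq:JLO} after the substitutions
\begin{equation}\label{eq:subst}
\nabla\ \leadsto\ \nabla+u\rho\,[h(\eps),\cdot\,],\qquad R\ \leadsto\ R+u\bigl(d\rho\,h(\eps)+\rho+\rho\,h'(\eps)\bigr),
\end{equation}
keeping only the terms of positive degree in the $\eps_i$. Each term contains a compactly supported factor, so its trace exists. Since $R$ and $h'(\eps)$ lie in the nilpotent ideal $I$, the expression $J(\eps)$ is $e^{-\rho}$ times a polynomial in $\rho$ and $d\rho$.

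Write $\bar f$ for $f$ in the shifted complex $\mathcal F_q[-1]$, so that $d\bar f=-\overline{df}$. Consider
\[
\Sigma_q=\bigoplus_{p\ge0}\Sym^{p+1}_{\Omega_q}\bigl(\mathcal F_q[-1]\bigr).
\]
Antisymmetrization maps the $p$-th summand onto a dense subspace of the alternating forms on $W_{p,q}\times\Delta^q$. Up to Koszul signs, it sends $\bar\eps^{\,p+1}/(p+1)!$ to $\eps(x_0)\cdots\eps(x_p)$, and it turns multiplication by $\bar1$ into $\delta$. By comparing coefficients of monomials in the $\eps_i$, the formula
\begin{equation}\label{eq:Jhat}
\widehat J\bigl(e^{\bar\eps};K_0,\dots,K_n\bigr)=\int_{\rho=0}^{\infty}J(\eps)(K_0,\dots,K_n)
\end{equation}
defines an $\Omega_q$-linear map $\widehat J$ of degree $-1$ on the products in $\Sigma_q$ which have a compactly supported factor. The constant term of $e^{\bar\eps}$ is ignored. Define $\widehat J'$ from $J'$ in the same way.

\begin{lem}\label{lem:transgression}
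For a Hochschild chain $\mathbf K$ of kernels, in positive degree in the $\eps_i$,
\[
(d+u^{-1}\Theta)\widehat J(e^{\bar\eps};\mathbf K)+\widehat J\bigl((d+\bar1)e^{\bar\eps};\mathbf K\bigr)+\widehat J(e^{\bar\eps};b\mathbf K)+u\widehat J'(e^{\bar\eps};\mathbf K)=0 .
\]
For invariant kernels the last term is $\widehat J(e^{\bar\eps};uB\mathbf K)$.
\end{lem}

\begin{proof}
Adjoin a variable $\kappa$ of degree $-1$, and put $\eps_\kappa=\eps+\kappa(1-d\eps)$. Then $(d+\partial_\kappa)\eps_\kappa=1$, and hence
\[
(\nabla+\partial_\kappa)h(\eps_\kappa)=1+h'(\eps_\kappa).
\]
Also $h(\eps_\kappa)^2=0$, since $h(\eps_\kappa)$ is an odd element of a graded commutative algebra. Therefore the derivation
\[
\nabla+d\rho\,\partial_\rho+\partial_\kappa+u\rho\,[h(\eps_\kappa),\cdot\,]
\]
has as its curvature exactly the second expression in \eqref{eq:subst} for $\eps_\kappa$, and the derivative of this curvature is still $\Theta$. The trace, declared to be zero in degree zero in the $\eps_i$, satisfies Lemma \ref{lem:calculus}(3) for the new derivation, because $h(\eps_\kappa)$ is invariant. Lemma \ref{lem:JLO} gives
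\[
(d+d\rho\,\partial_\rho+\partial_\kappa+u^{-1}\Theta)J(\eps_\kappa)=J(\eps_\kappa)\circ b+uJ'(\eps_\kappa).
\]
Integrate over $\rho$. There is no boundary term, since $J(\eps_\kappa)$ decays at infinity and its restriction to $\rho=0$ has no terms of positive degree in the $\eps_i$. The integral anticommutes with $d$, $\partial_\kappa$ and $\Theta$, and
\[
\partial_\kappa\widehat J(e^{\bar\eps_\kappa};\mathbf K)=-\widehat J(\partial_\kappa e^{\bar\eps_\kappa};\mathbf K)=\widehat J\bigl((d+\bar1)e^{\bar\eps};\mathbf K\bigr).
\]
Now set $\kappa=0$.
\end{proof}

We record the shape of $\widehat J(\omega;K_0,\dots,K_n)$, for $\omega$ on $W_{p,q}\times\Delta^q$ and kernels independent of $t$. Each term is an integral along the fibres of $W_{n,q}\to Y_q$, or of $W_{n-1,q}\to Y_q$ if $K_0=1$. The integrand is a product of derivatives of the $K_i$ with fibrewise derivatives of $\Av\omega$, evaluated at a tuple $(x_{i_0},\dots,x_{i_p})$. Suppose that the term has $j_1$ factors $\nabla K_i$, $j_2$ factors $R$ and $j_3$ factors $h'(\eps)$. Then:
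\begin{equation}\label{eq:count}
\begin{gathered}
\text{it lies in }I^{j_1+j_2+j_3},\qquad\text{its power of }u\text{ is }u^{-j_1-j_2},\\
\text{it differentiates the }K_i\text{ at most }j_1+j_2\text{ times},\qquad p=n-j_1+j_3 .
\end{gathered}
\end{equation}

Sums of products $c\wedge\omega$, where $c$ is an $\La^*\otimes\ori(Y_q)$-valued form on $Y_q\times\Delta^q$ and $\omega\in\Sigma_q$, are dense in $\T^p_q\otimes A_q$. With the Koszul sign, define
\begin{equation}\label{eq:Phi}
\begin{aligned}
\widetilde\Phi(c\wedge\omega)(K_0,\dots,K_n)&=\pm\int_{Y_q}c\wedge\widehat J(\omega;K_0,\dots,K_n),\\
\Phi(c\wedge\omega)(a_0,\dots,a_n)&=\pm\int_{Y_q\times\Delta^q}c\wedge\widehat J(\omega;a_0,\dots,a_n).
\end{aligned}
\end{equation}
In the first line the $K_i$ are sections over $E_q$, restricted to $W_{1,q}\subset P_q\times_{Z_q}P_q$. Thus $\Phi$ is $\widetilde\Phi$ followed by \eqref{eq:aug}, together with its values at $a_0=1$.

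\begin{thm}\label{thm:chain}
Formula \eqref{eq:Phi} defines a $\C[u]$-linear chain map $\Phi:\T_\Theta\to\overline C_O(\A)[u]$, which sends $u^wF_w\T$ into $F_w\overline C_O(\A)[u]$. Moreover, the constant term in $u$ of $u^w\widetilde\Phi$ defines a chain map
\[
\phi_w:u^w\gr_w\T\longrightarrow\Tot\gr_wC^\bullet_\bullet .
\]
\end{thm}

\begin{proof}
By $\Omega_q$-linearity, \eqref{eq:Phi} depends only on the product $c\wedge\omega$. By the shape of $\widehat J$, it extends to all fibrewise smooth forms. An admissible form produces an admissible integrand, so the integrals converge when the $a_i$ have compact support.

On $F_w\T$ only the terms with $j_1+j_2+j_3\le w$ survive. By \eqref{eq:count}, $u^w\Phi$ then involves no negative power of $u$ and has values in $F_w$. Also $|n-p|\le w$. An element of $u^wF_w\T$ of degree $j$ can produce only cochains with $n\le j$, so only finitely many $p$ contribute to its image. Hence $\Phi$ is well defined.

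To check compatibility with the differentials on given $a_i$ or $K_i$, we may cut the form off outside a large compact set. By density we may then take it to be $c\wedge\omega$, with $c$ and the factors of $\omega$ smooth and compactly supported. Multiply the identity of Lemma \ref{lem:transgression} by $c$ and integrate by parts. The operator $d+u^{-1}\Theta$ passes to $c$ as $d-u^{-1}\Theta$, where $d$ is the differential of currents on $Y_q\times\Delta^q$. It remains to treat the term on a face $t_i=0$. There the data of Theorem \ref{thm:DD} are pulled back from level $q-1$. So $\widehat J$ at level $q$, applied to pulled back kernels, is the $\Omega(Y_q)$-linear extension of the pullback of $\widehat J$ at level $q-1$. The face term may therefore be pushed forward along $\partial_i$, as the definition of $\|\cdot\|$ requires.

This proves that $\Phi$ is a chain map. It also proves that $\widetilde\Phi$ commutes with the differentials, apart from the terms involving $\Theta$ and $u\widehat J'$. The first has values in $F_{w-1}$. The second has no constant term in $u$ after multiplication by $u^w$, since $\widehat J'$ satisfies the first two assertions of \eqref{eq:count}. Hence $\phi_w$ is a chain map.
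\end{proof}

\subsection{Algebraic morphisms}

We will show that $\phi_w$ is a quasi-isomorphism by composing it with several simpler ones. Let $\nu_{n,q}$ be the normal bundle of $W_{n,q}$ in $E_q^{n+1}$. Taking transversal symbols identifies $\gr_wC^n_q$ with the admissible sections over $W_{n,q}$ of
\[
\Sym^w\nu_{n,q}\otimes\La^*\otimes|Y_q| .
\]
Here we used that $(L\otimes\D)^{\boxtimes(n+1)}$ restricts on $W_{n,q}$ to $\La$ tensored with the densities along the fibres over $Y_q$.

\begin{lem}\label{lem:descent}
The map $\Tot\gr_wC^\bullet_\bullet\to(\gr_wC_O,b)$ induced by \eqref{eq:aug} is a quasi-isomorphism.
\end{lem}

\begin{proof}
Fix $n$, and let $\nu$ be the normal bundle of $N_n$ in $\G^{n+1}$. The simplicial manifolds $E_\bullet^{n+1}$ and $W_{n,\bullet}$ are the \v Cech nerves of the surjective submersions $E_0^{n+1}\to\G^{n+1}$ and $W_{n,0}\to N_n$. Hence $\nu_{n,0}\to\lambda^*\nu$ is onto, and $\nu_{n,q}$ is the $(q+1)$-fold fibre product of $\nu_{n,0}$ over $\nu$. Apply Lemma \ref{lem:cech} for each $n$.
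\end{proof}

For a finite-dimensional representation $\Xi$ of $\sT$, let $U^n(\Xi)=\Xi^{n+1}/\Xi^\sigma$, with $\Xi^\sigma$ embedded diagonally. This is a cosimplicial vector space. The coface $d^i$ repeats the entry $v_i$ for $i\le n$, the last coface appends $\sigma v_0$, and the codegeneracy $s^j$ omits $v_{j+1}$. For invariant linear forms $\eta_1,\dots,\eta_w$ on $\Xi$, put
\[
\zeta_\eta(v_0,\dots,v_w)=\det\bigl(\eta_i(v_j-v_0)\bigr)_{1\le i,j\le w}.
\]
Elements of $\Sym^wU^w(\Xi)$ act on this polynomial as differential operators with constant coefficients. This defines $\zeta:\Sym^wU^w(\Xi)\to\Lambda^w\Xi^\sigma$. We need the following natural form of the twisted Hochschild--Kostant--Rosenberg theorem (compare \cite{BN}).

\begin{lem}\label{lem:HKR}
The map $\zeta:\Sym^wU^\bullet(\Xi)\to\Lambda^w\Xi^\sigma[-w]$ is a homotopy equivalence, with inverse and homotopies natural in $\Xi$.
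\end{lem}

\begin{proof}
Write $\Xi=\Xi^\sigma\oplus\Xi'$ as a representation. The normalized complex of $U^\bullet(\Xi')$ is the isomorphism $1-\sigma:\Xi'\to\Xi'$ in degrees $0$ and $1$. By the Dold--Kan correspondence, $U^\bullet(\Xi')$ has a natural cosimplicial contraction. The functor $\Sym^w$ preserves cosimplicial homotopies, so we may assume that $\Xi=\Xi^\sigma$.

Then $\Sym^wU^\bullet(\Xi)$ is the space of coinvariants of the symmetric group in $\Xi^{\otimes w}\otimes U^\bullet(\C)^{\otimes w}$. The cohomology of $U^\bullet(\C)$ is $\C$ in degree $1$. By the Eilenberg--Zilber theorem, that of $U^\bullet(\C)^{\otimes w}$ is the sign representation in degree $w$. A complex of representations of a finite group is homotopy equivalent to its cohomology. So $\Sym^wU^\bullet(\Xi)$ is naturally homotopy equivalent to $\Lambda^w\Xi[-w]$.

The polynomial $\zeta_\eta$ vanishes on the image of every coface, so $\zeta$ is a chain map. Let $v^{(j)}$ denote the vector $v$ placed in entry $j$. The antisymmetrization of $v_1^{(1)}\cdots v_w^{(w)}$ in $v_1,\dots,v_w$ is a cocycle, being the symbol of the Hochschild cocycle $a_0\,da_1\cdots da_w$. Its image under $\zeta$ is $w!\,v_1\wedge\dots\wedge v_w$. Thus $\zeta$ is onto in cohomology, and hence bijective.
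\end{proof}

Put $U^n_q=U^n(TZ_q|_{Y_q})$. The projection $E_q^{n+1}\to Z_q^{n+1}$ maps $W_{n,q}$ onto the diagonal copy of $Y_q$, and gives an exact sequence
\begin{equation}\label{eq:normal}
0\longrightarrow V_{x_0}\oplus\dots\oplus V_{x_n}\longrightarrow\nu_{n,q}\longrightarrow U^n_q\longrightarrow0 .
\end{equation}
The summand $V_{x_i}$ measures the separation of the two occurrences of $x_i$. The $i$-th Hochschild face sets this separation to zero, equates two neighbouring points of $Z_q$ (up to $\sigma$ for the last face), and integrates over $x_i$. So the cofaces of $\gr_wC^\bullet_q$ respect \eqref{eq:normal}, and so do the faces in $q$. We obtain a finite filtration of $\gr_wC^\bullet_\bullet$ whose $i$-th graded piece is the part of degree $i$ in $\Sym V$ of $\K(\Sym V,\Sym^{w-i}U\otimes\La^*)$. By Lemma \ref{lem:smooth}(1) and (2), both maps
\begin{equation}\label{eq:zigzag}
\Tot\gr_wC^\bullet_\bullet\xrightarrow{\ \pi'\ }\Tot\K(\C,\Sym^wU\otimes\La^*)\longleftarrow\Tot\K_\fs(\C,\Sym^wU\otimes\La^*)
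\end{equation}
are quasi-isomorphisms.

Fibrewise smooth sections can be restricted to diagonals. So $\K_\fs(\C,\Sym^wU\otimes\La^*)$ is the diagonal of a bicosimplicial space, whose $(p,j)$ term consists of sections over $W_{p,q}$ with values in $\Sym^wU_q^j\otimes\La^*\otimes|Y_q|$. The transposed shuffle map is a natural homotopy equivalence from the diagonal to the total complex. Following it by $\zeta$ gives
\[
\Pi:\Tot\K_\fs(\C,\Sym^wU\otimes\La^*)\longrightarrow\Tot\K_\fs(\C,\Lambda^wTY\otimes\La^*)[-w].
\]
All the homotopies involved are natural, so they commute with the $\partial_i$. Hence $\Pi$ is a homotopy equivalence.

\begin{lem}\label{lem:symbol}
The map $\pi'\phi_w$ has fibrewise smooth values, and $\Pi\pi'\phi_w=\pm\Av\circ\,\pi$, with signs depending only on degrees. Consequently $\phi_w$ is a quasi-isomorphism.
\end{lem}

\begin{proof}
The first assertion follows from the shape of $\widehat J$. The terms of $\phi_w$ have $j_1+j_2=w$, and hence $j_3=0$. In them $h(\eps)$ matters only modulo $I$, where it is the average $e$ of the part of $\eps$ of vertical degree zero. A factor $R$ differentiates along the fibres of $E_q\to Z_q$, so $\pi'$ kills the terms with $j_2>0$.

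There remain the terms with $w$ factors $\nabla K_m$ and $p=n-w$ factors $\rho[e,K_m]$. The symbol of $\nabla K_m$ in a direction $v\in TY_q$ is $v^{(m)}$. The commutator multiplies $K_m$ by $e(x_{m-1})-e(x_m)$. The form $d\rho$ comes from one of the exponentials, and the $m$-th one contributes $-s_m\,d\rho\,e(x_m)$. Integration over $\rho$ and $\Delta^n$ gives the constant
\[
\int_0^\infty\rho^p\exp(-\rho)\,d\rho\int_{\Delta^n}s_m\,ds=\frac{p!}{(n+1)!}.
\]

Now apply $\Pi$ and evaluate at $(x_0,\dots,x_p)$. A $(p,w)$-shuffle divides the positions $1,\dots,n$ into $p$ positions at which the point $x$ advances and $w$ positions at which it is repeated. The polynomial $\zeta_\eta$ is placed in the entry $0$ and in the latter $w$ entries. It does not depend on the other entries. So only the term with $\nabla$ at exactly those $w$ positions survives, and it pairs with $\zeta_\eta$ to give $w!\,\eta_1\wedge\dots\wedge\eta_w$. Since $e$ is odd,
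\[
e(x_i)\prod_{l=1}^p\bigl(e(x_{l-1})-e(x_l)\bigr)=(-1)^pe(x_0)\cdots e(x_p)\qquad\text{for every }i .
\]
So the $n+1$ positions of $d\rho$ contribute equally. The commutators and the $\nabla K_m$ are all odd, and the sign from separating them cancels the sign of the shuffle. So the $\binom np$ shuffles also contribute equally. The total coefficient of $e(x_0)\cdots e(x_p)\,\eta_1\wedge\dots\wedge\eta_w$ is
\[
\pm\frac{p!}{(n+1)!}\,(n+1)\binom np\,w!=\pm1 ,
\]
which proves the formula.

By Lemmas \ref{lem:source} and \ref{lem:smooth}(3), $\Av\circ\,\pi$ is a quasi-isomorphism. Its image consists of the invariant alternating cochains. This is the image of an idempotent homotopic to the identity, so the cokernel of $\Av\circ\,\pi$ is acyclic, and therefore so is its kernel. The chain map $\Pi\pi'\phi_w$ has the same kernel and cokernel, so it is a quasi-isomorphism. Since $\Pi$ and the maps \eqref{eq:zigzag} are quasi-isomorphisms, so is $\phi_w$.
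\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thm:main}
Let $(L,\mu)$ be a gerbe on a Hausdorff Lie groupoid $\G$, and let $O$ be an elliptic sector, for instance the units or the loops with $g^\ell=1$. Let $\Theta$ and $\La$ be as in Theorem \ref{thm:DD}. Then, with distributional coefficients on both sides or with smooth coefficients on both sides,
\[
\Phi:\bigl(\T_\Theta,\ \delta+d-u^{-1}\Theta\wedge\cdot\bigr)\longrightarrow\bigl(\overline C{}^\bullet_O(\A)[u],\ b+uB\bigr)
\]
is a quasi-isomorphism of complexes of $\C[u]$-modules. It induces isomorphisms
\[
H^*(\T_\Theta/u\T_\Theta)\cong HH^*_O(\A),\qquad H^*(\T_\Theta)\cong HC^*_O(\A),\qquad H^*(\T_\Theta[u^{-1}])\cong HP^*_O(\A).
\]
\end{thm}

\begin{proof}
Filter the source by $\bigoplus_wu^wF_{\min(w,j)}\T$ and the target by $F_j\overline C_O[u]$, for $j\ge0$. Both filtrations are exhaustive, and $\Phi$ respects them by Theorem \ref{thm:chain}. It suffices to consider the graded maps
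\[
\Phi_j:(u^j\gr_j\T)[u]\longrightarrow(\gr_j\overline C_O)[u].
\]
The differential on the left is $\delta+d$ and does not involve $u$.

The reduction of $\Phi_j$ modulo $u$, followed by the projection of Lemma \ref{lem:unit}, is $\phi_j$ followed by the map of Lemma \ref{lem:descent}. By these two lemmas and Lemma \ref{lem:symbol}, the reduction is a quasi-isomorphism. So $u$ acts bijectively on the cohomology of the cone of $\Phi_j$. It also follows that $u^j\gr_j\T$ has no cohomology in negative degrees. Hence the cohomology of the cone is bounded below. As $u$ has degree $2$, this cohomology vanishes.

Thus $\Phi$ is a quasi-isomorphism. It remains one after inverting $u$. It also remains one after setting $u=0$, because $u$ acts injectively on both complexes.
\end{proof}

In particular the cohomology of $\T_\Theta$ does not depend on $(P,\sT,\sigma)$ or on the connections chosen.

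\subsection{Consequences}

Let $\G$ be \'etale and $O=M$. Let $F_w\Omega(\G_\bullet)$ consist of the compatible forms on the nerve, with values in the orientation bundle, whose degree along $\G_{(p)}$ is at least $\dim M-w$. Put
\[
\Omega_\Theta(\G_\bullet)=\Bigl(\bigoplus_{w\ge0}u^wF_w\Omega(\G_\bullet),\ d-u^{-1}\Theta\wedge\cdot\Bigr).
\]
For $\G=M\rtimes\Gamma$ and the choices of Remark \ref{rmk:angel}, this is Angel's twisted simplicial complex, up to sign conventions and our use of polynomial forms on the simplices. To see this, multiply a form of degree $\dim M-j$ along $M$ by $u^j$.

\begin{cor}\label{cor:angel}
For a gerbe on a Hausdorff \'etale groupoid, $\Omega_\Theta(\G_\bullet)$ is quasi-isomorphic over $\C[u]$ to the cyclic complex of cochains with smooth coefficients supported on the units.
\end{cor}

\begin{proof}
Use Example \ref{ex:sectors}(1), so that $W_{p,q}=Y_{p+q+1}$ and $N_p=Y_p$. Drop the alternation condition in $\T$. Let $\mathcal M$ be the complex obtained by replacing cochains in the direction $p$ by compatible forms on the simplices $\Delta^p$. Integration over $\Delta^p$ is a natural homotopy equivalence from compatible forms to cochains \cite{Du}. So $\mathcal M_\Theta\to\T_\Theta$ is a quasi-isomorphism on the graded pieces of the filtration used above, and hence a quasi-isomorphism.

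Let $\Theta'$ be the pullback of $\Theta_{(p)}$ from $N_p\times\Delta^p$. Pull $\Theta_{(p+q+1)}$ back along the join map $[0,1]\times\Delta^p\times\Delta^q\to\Delta^{p+q+1}$ and integrate over $[0,1]$. This gives a $2$-form $\eta\in I$, compatible in both directions, with $d\eta=\Theta-\Theta'$. Multiplication by $e^{\eta/u}$ is an isomorphism $\mathcal M_{\Theta'}\to\mathcal M_\Theta$. Finally, $\lambda_*\otimes\int_{\Delta^q}$ maps $\mathcal M_{\Theta'}$ to $\Omega_\Theta(\G_\bullet)$. It is a quasi-isomorphism on the graded pieces by Lemma \ref{lem:cech} and the same theorem of Dupont. Now apply Theorem \ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:proper}
Let $X$ be a proper $\G$-manifold, and $X\to O$ an equivariant fibre bundle with contractible fibres of dimension $d_X$. Then
\[
HP^*_O(\A)\cong H^{\G,\Theta}_{*+d_X}\bigl(X;\La^*\otimes\ori(X/O)\bigr).
\]
In particular, let $G$ be a Lie group with finitely many components acting on a compact manifold $M$, let $H$ be a maximal compact subgroup, and let $k\in H$ have a closed conjugacy class in $G$. For every gerbe on $M\rtimes G$, the group $HP^*_{O_{[k]}}(\A)$ is the $\Theta$-twisted homology of $M^k\times_{H_k}EH_k$ with coefficients in $\La^*\otimes\ori(\mathfrak g_k/\mathfrak h_k)$, shifted by $\dim G_k/H_k$.
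\end{cor}

\begin{proof}
The first assertion combines Theorem \ref{thm:main} with Proposition \ref{prop:proper}. For the second, recall that $H\backslash G$ is $H$-equivariantly diffeomorphic to a linear representation of $H$ \cite[Chapter XV]{Ho}. So its set of $k$-fixed points is contractible. The orbits of $G_k$ in this set are open, because $k$ acts semisimply on $\mathfrak g$. Hence the fixed set is $H_k\backslash G_k$. Take $X=M^k\times_{H_k}G$, which fibres over $O_{[k]}=M^k\times_{G_k}G$ with this fibre.
\end{proof}

The second assertion is a counterpart of Nistor's theorem \cite{Ni} for gerbes and for cochains supported on a sector. We finish by showing that Theorem \ref{thm:main} cannot be turned into a statement about all continuous cochains, even for Lie groups with the trivial gerbe.

\begin{ex}\label{ex:limits}
For the circle group, every distribution is a trace, and it is determined by its pairings with the idempotents given by the characters. The cocycles supported on finitely many points give only the distributions of finite support. So the sectors $O_{[k]}$ do not span $HP^0$.

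Next let $\G=\mathbb T^2\rtimes\Z$, where the generator acts by a hyperbolic matrix $\mathsf A\in SL_2(\Z)$, and let $O=\{1\}$. We claim that $HP^1_O\to HP^1$ is not injective. Let $\partial$ be the derivation of $\A$ which multiplies by the coordinate in $\Z$. An $\mathsf A$-invariant distribution $\varphi$ on $\mathbb T^2$ gives a cyclic cocycle
\[
\psi_\varphi(a_0,a_1)=\varphi\bigl((a_0*\partial a_1)|_{\mathbb T^2}\bigr).
\]
Let $\xi_+,\xi_-$ be linear coordinates near $1$ along the eigenlines of $\mathsf A$, and take $\varphi=\partial_{\xi_+}\partial_{\xi_-}\delta_1$.

The germ of $\xi_+\xi_-$ at $1$ is invariant under conjugation. So multiplication by $(\xi_+\xi_-)(g_0\cdots g_n)$ is an endomorphism of the cyclic complex $\overline C_O[u]$, and it sends $\psi_\varphi$ to $\psi_{\delta_1}$. Let $\mathsf e$ be normalized Haar measure on $\mathbb T^2$, and $\mathsf z$ the multiplier given by the generator of $\Z$. Then $\psi_{\delta_1}$ pairs nontrivially with the invertible element $1-\mathsf e+\mathsf e\mathsf z$. Hence $\psi_\varphi\ne0$ in $HP^1_O$.

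The Fourier coefficients $\hat\varphi(m)$ form an invariant quadratic form on $\Z^2$. For $m\ne0$, the absolute value of the expanding coordinate of $m$ lies between constant multiples of $|m|^{-1}$ and $|m|$. Let $j(m)$ be its logarithm, to the base given by the spectral radius of $\mathsf A$. Then $j$ has logarithmic growth and increases by $1$ along each orbit. So, with a suitable sign, the numbers $\pm j(m)\hat\varphi(m)$ are the Fourier coefficients of a distribution $\varphi'$ with $\varphi'-\varphi'\circ\mathsf A=\varphi$. Hence $\varphi'-\varphi'\circ\mathsf A^n=n\varphi$ for all $n$, which says that $b\varphi'=\psi_\varphi$. Thus $\psi_\varphi=0$ in $HP^1$.
\end{ex}

\end{document}
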